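# Classification of variable parametric Burgers models with elementary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional Burgers equations with variable damping and diffusion and an arbitrary analytic force are considered, and all forces with an elementary Cole–Hopf kernel are found. Besides the known linear forces, these are exactly the rational forces built from a matrix solution of a second order linear ODE with a rank one commutator condition. Their kernel is a Gaussian times a determinant, and their initial value problem reduces to finitely many standard heat problems. The proof that there are no others makes no assumption on the form or growth of the force.

## 1 Introduction

The transformation of Hopf and Cole [1, 2] turns a forced Burgers equation into a heat equation with a potential. It gives an explicit solution of the initial value problem (IVP) once the kernel of that equation is known. For a force linear in $x$ and variable coefficients, the kernel is a Gaussian determined by a second order linear ODE. This was worked out by Büyükaşık [3], Büyükaşık and Pashaev [4], and Suazo, Suslov and Vega-Guzmán [5], and developed in [6, 7].

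Further elementary kernels have been found since then. Pupasov-Maksimov [8] showed that the stationary rational extensions of the harmonic oscillator have them, and Kuznetsov and Yuan [9] extended his formula to all Wronskians of Hermite polynomials. Time-dependent rational extensions were constructed in [10]. Results in the converse direction concern other properties or restricted classes: stationary potentials with terminating heat expansion [11], rational potentials with explicit eigenfunctions [12], and quadratic Hamiltonians with Liouvillian propagators [13]. To our knowledge, the potentials with an elementary kernel have not been determined, even in the stationary case.

We settle this question for the model

$$U_t+\frac{\dot\mu}{\mu}U+UU_x=\frac1{2\mu}U_{xx}+F(x,t),\qquad x\in\mathbb R,\tag{1}$$

where $\mu(t)>0$ and $F$ are real analytic, and $t$ lies in an open interval $T$. The main result, Proposition 5.1, is that the kernel is elementary **if and only if**

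$$F=-\omega^2(t)x+f(t)-\frac{2}{\mu^2}\operatorname{tr}\,(x-Q(t))^{-3},\tag{2}$$

where $Q$ is an $n\times n$ matrix, $n\ge0$, satisfying

$$\ddot Q+\frac{\dot\mu}{\mu}\dot Q+\omega^2Q=fI,\qquad \operatorname{rank}\big(\mu[Q,\dot Q]+I\big)=1.\tag{3}$$

For $n=0$ the trace and the rank condition are absent. The model of [3] is the case $n=0$, $f=0$.

The rank condition is that of Wilson's Calogero–Moser spaces, and the determinant in our kernel is an adaptation of his wave function [14, 15]. The main new contribution is the necessity of (2). Its proof uses Liouville's method of descending a tower of exponentials and logarithms, together with classical theorems stated where they are needed.

In Sec. 2 we solve the parabolic problem associated with (2). In Sec. 3 we describe the elementary solutions for an arbitrary potential, and in Sec. 4 we determine when the kernel is one of them. Sec. 5 applies the results to (1), and Sec. 6 summarizes them.

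## 2 Variable parametric parabolic equation with rational potential

Consider

$$\Phi_t=\frac1{2\mu}\Phi_{xx}+\mu V(x,t)\Phi.\tag{4}$$

The new time $\int dt/\mu$ replaces $\mu,V,\omega^2,f$ in (3) and (4) by $1,\mu^2V,\mu^2\omega^2,\mu^2f$. We therefore take $\mu=1$ in the definitions and in the proofs of Secs. 2–4.

Let $G(x,t;y,s)=(2\pi(t-s))^{-1/2}e^{-(x-y)^2/2(t-s)}$. A *kernel* is a real analytic function $K(x,t;y,s)$, defined for real $x,y$ and small $t-s>0$, with the usual properties of a fundamental solution:

$$K_t=\tfrac12K_{xx}+V(x,t)K,\qquad -K_s=\tfrac12K_{yy}+V(y,s)K,\tag{5}$$

$$K/G\sim1+\sum_{k\ge1}R_k(x,y,s)(t-s)^k\qquad(t\downarrow s).\tag{6}$$

The expansion is locally uniform in $x,y$ and may be differentiated term by term. Substitution in (5) gives

$$R_1=\frac1{x-y}\int_y^xV(x',s)\,dx'.\tag{7}$$

We call $K$ *elementary* if every open subset of its domain contains a ball on which $K$ is built by finitely many algebraic operations, exponentials and logarithms from analytic functions of $(x,t)$, of $(y,s)$ and of $(t,s)$. These starting functions are arbitrary, so $V$ itself need not be elementary.

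Let $\omega^2$ (of either sign) and $f$ be real analytic. We call a solution of (3) *admissible* if $\Delta(x,t)=\det(x-Q(t))$ is real and nonzero for real $x$. Since $\mu[Q,\dot Q]$ is constant in time, $\mu[Q,\dot Q]+I=\mathbf v\mathbf w$ for a constant column $\mathbf v$ and row $\mathbf w$.

Let $\ell(t,s)$ solve the homogeneous scalar ODE in (3), with $\ell=0$ and $\mu\dot\ell=1$ at $t=s$. Let $\gamma$ solve the inhomogeneous scalar ODE with $\gamma(s)=y$, $\gamma(t)=x$. The known kernel for $n=0$ is [3, 5]

$$K_0=(2\pi\ell)^{-1/2}\exp\Big(-\int_s^t\mu\big(\tfrac12\dot\gamma^2-\tfrac12\omega^2\gamma^2+f\gamma\big)\,dt'\Big).$$

**Proposition 2.1.** *For admissible $Q$, equation (4) with*

$$V=\tfrac12\omega^2x^2-fx+\mu^{-2}\partial_x^2\ln\Delta\tag{8}$$

*has the positive elementary kernel $K=K_0R$, up to the first zero of $\ell$. Here, with $A=x-Q(t)$ and $B=y-Q(s)$,*

$$R=\det\big(I-\ell A^{-1}B^{-1}\big)=1-\ell\,\mathbf wA^{-1}B^{-1}\mathbf v.\tag{9}$$

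**Proof:** Put $\mathcal D=\partial_t+\dot\gamma(t)\partial_x$. Since $\partial_x\ln K_0=-\dot\gamma(t)$, the first equation in (5) becomes

$$\mathcal DR=\tfrac12R_{xx}+(\partial_x^2\ln\Delta)R.\tag{10}$$

The matrix $\gamma I-Q$ solves the homogeneous ODE, and its Wronskian with $\ell$ is constant. This gives $B=\dot\ell A-\ell(\dot\gamma-\dot Q)$, and hence

$$[A,B]=\ell(I-\mathbf v\mathbf w),\qquad \mathcal D(\ell A^{-1})=A^{-1}BA^{-1}.$$

The first identity reads $AB-\ell=BA-\ell\mathbf v\mathbf w$. With $\det(AB-\ell)=\det(BA-\ell)$, it shows that the two expressions in (9) agree. It also gives $BA^{-1}=A^{-1}B+\ell A^{-1}(I-\mathbf v\mathbf w)A^{-1}$, so

$$\mathcal DR=-\mathbf wA^{-1}BA^{-1}B^{-1}\mathbf v=-\ell\,\mathbf wA^{-3}B^{-1}\mathbf v-(\mathbf wA^{-2}\mathbf v)R.$$

The first term on the right is $\frac12R_{xx}$. Also

$$\mathbf wA^{-2}\mathbf v=\operatorname{tr}A^{-2}(I+[Q,\dot Q])=\operatorname{tr}A^{-2}=-\partial_x^2\ln\Delta,$$

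which proves (10). The second equation in (5) follows on replacing $Q(t)$ by $Q(-t)^{\mathsf T}$, since the determinant is symmetric in $A,B$.

Both $K_0/G$ and $R$ are analytic up to $t=s$ and equal $1$ there, so (6) holds. Finally, $R\to1$ as $|x|\to\infty$, and $\partial_x^2\ln\Delta$ is real and bounded on compact time intervals. The maximum principle for (10) shows that $R$ is real and $e^{-C(t-s)}\le R\le e^{C(t-s)}$. $\Box$

Let $r$ solve the homogeneous scalar ODE with $r(t_0)=1$, $\dot r(t_0)=0$. Before the first zero of $r$, $K_0(x,t;y,t_0)$ is a decaying Gaussian in $y$. Integration of (9) against the initial function gives the following result.

**Proposition 2.2.** *Let $\Phi(y,t_0)$ be continuous and bounded by $e^{o(y^2)}$. Before the first zero of $r$, the IVP for (4), (8) has the solution*

$$\Phi(x,t)=\Phi^0(x,t)-\ell(t,t_0)\,\mathbf w(x-Q(t))^{-1}\boldsymbol\Phi(x,t).\tag{11}$$

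*Here $\Phi^0$ and the vector $\boldsymbol\Phi$ are the integrals of $K_0$ against $\Phi(y,t_0)$ and $\Phi(y,t_0)(y-Q(t_0))^{-1}\mathbf v$.* $\Box$

Thus the new problem reduces to $n+1$ problems with quadratic potential, each of which reduces to the standard heat equation.

**Heat IVP-A.** Take $f=0$ and two solutions of the scalar ODE with $\mu(r_1\dot r_2-\dot r_1r_2)=1$. The matrix

$$Q=\begin{pmatrix}0&r_1\\-r_2&0\end{pmatrix}$$

has $\mu[Q,\dot Q]+I=\operatorname{diag}(0,2)$ and $\Delta=x^2+r_1r_2$. It is admissible while $r_1r_2>0$, and

$$K=K_0\left(1-2\ell\,\frac{xy-r_2(t)r_1(s)}{\Delta(x,t)\Delta(y,s)}\right),\qquad \ell=r_1(s)r_2(t)-r_2(s)r_1(t).\tag{12}$$

## 3 Elementary solutions of the parabolic equation

In this section $V$ is any analytic potential, and a *solution* satisfies both equations (5).

We work on a complex ball with real centre. We shrink it whenever a new algebraic function or logarithm is needed. We also shrink it if this creates an algebraic relation that shortens a formula. Both happen finitely often.

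Let $\mathcal F,\mathcal G,\mathcal T$ be the fields of meromorphic functions of $(x,t)$, $(y,s)$ and $(t,s)$. With our convention they are algebraically closed and closed under exponentials, logarithms and integration. Let $\mathcal R$ be the ring they generate and $\mathcal E$ its fraction field.

**Proposition 3.1.** *Every elementary solution is a finite sum of solutions $e^gR$, where $R\in\mathcal R$, and $g$ is either zero or a quadratic polynomial in $x,y$ over $\mathcal T$ with $g_{xy}\ne0$.*

**Proof:** The solution lies at the top of a tower $k_0\subset\dots\subset k_N$. Here $k_0=\overline{\mathcal E}$ and $k_{j}=\overline{k_{j-1}(\theta_j)}$, where $\theta_j$ is a transcendental exponential or logarithm of an element of $k_{j-1}$.

*Step 1. Terms.* A *term over $k$* is a function

$$hP(L_1,\dots,L_m),\qquad L_i=\ln f_i,\quad h=\exp\Big(g+\sum\lambda_iL_i\Big),$$

where $g,f_i\in k$, $\lambda_i\in\mathbb C$, and $P$ is a polynomial over $k$.

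We use the Kolchin–Ostrowski theorem [16]. If primitives and exponentials of primitives over $k$ are algebraically dependent, then a nontrivial constant linear combination of the former, or a nontrivial power product of the latter, lies in $k$. So in a sum of terms we may arrange that the logarithms in the polynomials are algebraically independent, and that the factors $h$ are linearly independent over the field they generate. If the sum is a solution, then so is each term, and so is each $h\,\partial P/\partial L_i$.

*Step 2. Absence of moving singularities.* Let $\mathcal O$ be a discrete valuation ring whose fraction field has algebraic closure $k$. Assume that it is stable under the four derivatives and contains $V(x,t)$ and $V(y,s)$. Assume also that its uniformizer $z$ has $z_x$ or $z_y$ a unit, say $z_x$.

Expand the ingredients of a term in Puiseux series in $z$, treating exponentials and logarithms of the coefficients as new symbols. The term becomes $e^\Theta z^\lambda S$, where $\Theta$ is the polar part of $g$, and $S\ne0$ is a Puiseux series with coefficients polynomial in $\ln z$. We claim that *for a solution, $\Theta=0$ and $z^\lambda S$ is an ordinary power series in $z$.*

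If $\Theta$ has a pole of order $p>0$, then $\Theta_x^2$ contributes a pole of relative order $2p+2$ to the forward equation. All other contributions have order at most $p+2$. So $\Theta=0$.

Now subtract the ordinary power series part of $z^\lambda S$, which the forward operator maps to a power series. A nonzero remainder begins with $z^a\pi(\ln z)$, where either $a\notin\mathbb Z_{\ge0}$ or $\pi(0)=0$. Its image begins with a unit multiple of $\partial_z^2(z^a\pi(\ln z))$. This is nonzero and is not a term of a power series, a contradiction.

*Step 3. Descending the tower.* Let a term $\psi$ over $\overline{k(\theta)}$ be a solution. We show that it is a sum of terms over $k$.

Step 2 applies to $z=\theta-\rho$ for every $\rho\in k$, with $\rho\ne0$ if $\theta$ is an exponential. Otherwise $\theta-\rho$, respectively $\theta/\rho$, would lie in $\mathcal T$. In the formula for $\psi$, replace $\theta$ by a complex variable $Z$ and freeze all coefficients at a generic point. By Step 2, no branch of the resulting function $\Psi(Z)$ has a finite singularity, except possibly $Z=0$ in the exponential case.

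(i) *Let $\theta$ be an exponential.* Expand at $\theta=\infty$; derivatives do not raise degrees in $\theta$. A leading term $\Theta_0\theta^p$ of the polar part would depend on $x$ or $y$. Then $\Theta_x^2$ or $\Theta_y^2$ could not be cancelled in (5). So there is no polar part at $\infty$, and likewise none at $0$. Near infinity,

$$\Psi=Z^\lambda\sum_j(\ln Z)^jS_j(Z^{1/e})$$

with Laurent series $S_j$. Each $Z^\lambda S_j$ is a combination of finitely many branches of $\Psi$ with coefficients polynomial in $\ln Z$. Hence $S_j$ is holomorphic on $\mathbb C^*$ with polynomial growth at both ends, so it is a Laurent polynomial. Thus $\psi$ equals its finite expansion at infinity. Since $\ln\theta\in k$, this is a sum of terms over $k$.

(ii) *Let $\theta$ be a logarithm.* Now $\Psi$ is entire. Single-valuedness forces the polar part $\Theta$ at infinity to be a polynomial. The factor $\Psi e^{-\Theta}$ is entire of polynomial growth, so it is a polynomial too. If $\Theta=\Theta_d\theta^d+\dots$ with $d\ge1$, the forward equation gives

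$$\deg\big(\Theta_t-\tfrac12\Theta_x^2\big)\le\max(\deg\Theta_x,0),$$

and the backward equation gives the analogous bound. Hence $\Theta_d\in\mathcal T$.

Suppose $d\ge2$, and put $w=d\,\Theta_d\theta+\Theta_{d-1}$. The coefficients of $\theta^{d-1}$ in $\Theta_x,\Theta_y$ are $w_x,w_y$, which are not both zero. The bounds force $d=2$, $w_x^2=2\partial_t\Theta_2$ and $w_y^2=-2\partial_s\Theta_2$. Then $w\in\mathcal R$, contradicting the transcendence of $\theta$.

So $\Theta=\lambda\theta$, and the bounds give $\lambda\in\mathbb C$. Again $\psi$ is a sum of terms over $k$.

By induction, it remains to treat a term over $k_0$.

*Step 4. The bottom of the tower.* By linear disjointness, $\mathcal R$ is the tensor product of $\mathcal F$, $\mathcal T$ and $\mathcal G$ over the functions of $t$ and of $s$. It is a directed union of coordinate rings of products $X_{\mathcal T}\times Y_{\mathcal T}$ of smooth affine varieties, with $X$ defined over the functions of $t$ and $Y$ over those of $s$. So it is normal, and its height one primes define discrete valuations $\nu$. We need three facts.

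(a) *Step 2 applies at every $\nu$.* In a nonzero $\partial_x$-stable ideal, take a shortest sum $\sum a_ib_i$ with $a_i\in\mathcal F$, $b_i\in\mathcal T\mathcal G$ and $a_1=1$. Differentiation shows that it is independent of $x$. Repeating this with $\partial_y$ shows that no proper nonzero ideal is stable under both derivatives.

(b) *An element of $k_0$ unramified at every $\nu$ lies in $\mathcal E$.* After removing divisors from $X$ and $Y$, it defines an étale cover of some $X_{\mathcal T}\times Y_{\mathcal T}$, by purity of the branch locus. Over algebraically closed fields of characteristic zero, $\pi_1(X_{\mathcal T}\times Y_{\mathcal T})=\pi_1(X)\times\pi_1(Y)$ [17, X.3.1 and XIII.4.6]. The cover is therefore split by covers of $X$ and $Y$, whose function fields lie in $\mathcal F$ and $\mathcal G$.

(c) *A test for poles.* Finitely many elements of $\mathcal G$ can be expanded in Puiseux series in a formal parameter, with coefficients depending only on $s$. Any chosen one that depends on $y$ can be given a pole. In the induced expansions of elements of $\mathcal E$, the derivatives $\partial_x,\partial_t$ act on coefficients. Thus an element of $\mathcal R$ depending on $y$ has a pole in some expansion, while $R_x/R$ and $R_t/R$ never do.

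The same argument works for $\partial_x$ with $\mathcal T\mathcal G$ in place of $\mathcal G$ and $t$ in place of $s$. It shows that $R_x/R\in\mathcal R$ implies $R_x/R\in\mathcal F$. Together with the analogue in $y$, this shows that logarithms of units of $\mathcal R$ lie in $\mathcal R$.

Consider $\Lambda=w+\sum c_j\ln f_j$, with $w,f_j\in k_0$ and constants $c_j$. If its first derivatives are unramified, they lie in $\mathcal E$ by (b). Averaging them over a Galois group shows that we may take $w,f_j\in\mathcal E$.

Suppose first that $P$ has degree zero, and apply this remark to $\Lambda=\ln\psi$. Regroup the logarithms so that the $c_j$ are linearly independent over $\mathbb Q$ and $c_1=1/M$ for an integer $M\ge1$. Step 2 says that $w$ has no poles and $\sum c_j\nu(f_j)\in\mathbb Z_{\ge0}$. So $f_j$ is a unit for $j\ge2$, and $f_1^{1/M}$ is integral and unramified. By (b) and (c), $\psi=e^gR$ with $g,R\in\mathcal R$.

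Suppose next that $P$ has positive degree. Differentiation in the $L_i$ gives a solution of degree one,

$$\psi=\sum_i\psi_i\Lambda_i+hp,\qquad p\in k_0.$$

Here the $\psi_i\in hk_0$ are linearly independent solutions, and the $\Lambda_i\notin k_0$ are constant combinations of logarithms. Choose a nonzero generalized Wronskian $\mathcal W$ of the $\psi_i$. Then

$$\Lambda=\frac{\mathcal W(\psi,\psi_2,\dots)}{\mathcal W(\psi_1,\psi_2,\dots)}\in\Lambda_1+k_0.$$

By Step 2, its expansion at each $\nu$ has integer powers and no $\ln z$. Write it as above, with $w,f_j\in\mathcal E$ and $c_j$ independent over $\mathbb Q$. Then $\sum c_j\nu(f_j)=0$, so all $f_j$ are units. This gives $\Lambda_1\in k_0$, a contradiction.

*Step 5. The exponent.* Let $e^gR$ be a solution with $g,R\in\mathcal R$. In any expansion of $\mathcal G$ from (c), the forward equation shows that

$$g_t-\tfrac12g_x^2-\tfrac12g_{xx}-g_xR_x/R\quad\text{has no pole.}\tag{13}$$

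Differentiate in $x$. Every term except $g_xg_{xx}$ has pole order at most that of $g_x$. Hence $g_{xx}$ has no pole, and $g_{xxy}=0$. Symmetrically, $g_{xyy}=0$. Therefore

$$g=\kappa xy+g_1+g_2,\qquad\kappa\in\mathcal T,\quad g_1\in\mathcal F\mathcal T,\quad g_2\in\mathcal G\mathcal T.$$

If $\kappa=0$, then (13) gives $g_{ty}=0$, and symmetrically $g_{sx}=0$. So $e^g\in\mathcal R$.

If $\kappa\ne0$, expand in powers of $1/y$ and let $\rho$ be the leading coefficient of $R$. The coefficient of $y$ in the $x$-derivative of (13) gives $\kappa_t=\kappa\,\partial_x^2(g_1+\ln\rho)$. So $\rho_x/\rho\in\mathcal R$, and (c) gives $\rho_x/\rho\in\mathcal F$. Thus $g_1$ is quadratic in $x$ over $\mathcal T$, up to an element of $\mathcal F$ that can be absorbed in $R$. The same argument applies to $g_2$. $\Box$

## 4 Parabolic equations with elementary kernel

We first recognize a Darboux transformation in each summand with $g\ne0$. The argument is the usual one for intertwining operators.

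**Proposition 4.1.** *Suppose that the forward equation holds locally, for all $y$, for*

$$\psi=\Gamma\sum_{l=0}^mp_l(x,t)y^l,\qquad \Gamma=e^{\sigma(t)y^2/2+\xi y+h(x,t)},$$

*where $p_m=1$, $\xi=\kappa(t)x+\beta(t)$ and $\kappa\ne0$. Then:*

*a) $\Gamma$ solves the forward equation with a potential $q(x,t)$ of degree at most two in $x$.*

*b) The null space of $D=\sum p_l\partial_\xi^l$ has a basis of solutions $\phi_j$ of $\phi_\sigma=\frac12\phi_{\xi\xi}$. Their Wronskian $W$ is entire of order at most two in $x$, and $V=q+\partial_x^2\ln W$.*

*c) $q_x$ is determined by $V$ and is real.*

**Proof:** The coefficients of $y^{m+2}$ and $y^{m+1}$ give $\dot\sigma=\kappa^2$ and $\xi_t=\kappa h_x$. So $h$ is quadratic, and (a) holds with $q=h_t-\frac12h_{xx}-\frac12h_x^2$.

Put $H=\partial_\sigma-\frac12\partial_\xi^2$ and $u=(V-q)/\kappa^2$. The remaining equations say that $(H-u)D=DH$; in particular $u=-\partial_\xi p_{m-1}$. Thus $H$ preserves the null space of $D$. Solving a linear ODE in $\sigma$ gives a basis with $H\phi_j=0$. Since $p_{m-1}=-\partial_\xi\ln W$, the formula for $V$ follows. The relation $\partial_\xi^{2k}\phi=(2\partial_\sigma)^k\phi$ and Cauchy's estimates in $\sigma$ show that each $\phi_j$ is entire of order at most two.

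For two such representations of $V$, the ratio $W/\widetilde W$ is the exponential of a polynomial and has order at most two. Hence $q-\tilde q$ is independent of $x$. Comparison with the complex conjugate representation completes (c). $\Box$

**Proposition 4.2.** *If (4) has an elementary kernel, then $V$ has the form (8) on $\mathbb R\times T$, up to a function of $t$.*

**Proof:** *Step 1. Removing the quadratic part.* Apply Proposition 3.1 and fix a real $s$. A summand with $g\ne0$ has the form

$$e^{\sigma y^2/2+\xi y}\sum a_i(x,t)b_i(y).$$

The $\mathbb C[y]$-module generated by the $b_i$ is free. In a basis $c_i$, the summand becomes $\sum c_i(y)\psi_i$, with $\psi_i$ of the form in Proposition 4.1. By independence over $\mathbb C(y)$, each $\psi_i$ solves the forward equation.

At least one such summand is nonzero. Otherwise, by analyticity, all functions $K(x,t;\cdot,s)$ would lie in one finite-dimensional space on a $y$-interval. This contradicts (6): for $x$ inside that interval, they are bounded in $L^1$ and unbounded in $L^\infty$ as $t\downarrow s$.

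So $V=q+\partial_x^2\ln W$ on some time interval $J$, where $-q_x=-\omega^2x+f$. On a smaller $J$, choose a solution $r>0$ of the homogeneous scalar ODE and a solution $x_0$ of the inhomogeneous one. As in [3, 5], the variables

$$\eta=(x-x_0)/r,\qquad\tau=\int dt/r^2,$$

together with a Gaussian factor, remove $q$. This transformation preserves (5), (6) and elementarity. It also preserves the class (8), since a matrix $\widetilde Q(\tau)$ corresponds to $Q=x_0I+r\widetilde Q$, with the same commutator. We may therefore assume that $q_x=0$ on $J$.

*Step 2. Isolating the heat Gaussian.* Apply Proposition 3.1 again, on a ball with both times in $J$. Let $J'$ be its interval of real values of $s$, and fix $s\in J'$.

By Proposition 4.1(c), each Gaussian $\Gamma$ that occurs solves the standard heat equation after multiplication by a function of $t$. Integrating the ODEs for its coefficients shows that, up to a function of $y$, it is

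$$e^{(ay+b)x+(ay+b)^2t/2}\qquad\text{or}\qquad G(x,t;ay+b,t_*),$$

with complex constants $a\ne0$, $b$, $t_*$. We add $\Gamma=1$ to this list.

Distinct members of the list are linearly independent over sums of products of functions of $(x,t)$ and of $y$. Indeed, a shortest relation would make the ratio of two members a quotient of such sums. By the pole test (c), its logarithmic derivatives in $x$ and $t$ would be independent of $y$, which is false. Consequently

$$K=\sum_{i=1}^NA_i(x,t)e_i,\qquad e_i=b_i(y)\Gamma_i,$$

where the $e_i$ are linearly independent over functions of $(x,t)$. The part belonging to any one Gaussian solves the forward equation.

Each $\partial_y\ln\Gamma_i$ is rational in $x,t$. Cramer's rule therefore gives

$$A_ie_i=\sum_{l<N}m_{il}\,\partial_y^lK,$$

with $m_{il}$ rational in $x,t$ and meromorphic in $y$. This formula continues the decomposition, with the properties just stated, down to $t=s$. By (6), on a suitable rectangle in $(x,y)$, each $A_ie_i/G$ has an asymptotic expansion in integer powers of $t-s$, which can be differentiated in $y$.

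If this expansion is nonzero, then $\partial_y\ln(e_i/G)$ stays bounded at generic points as $t\downarrow s$. In our list, this happens only for $\Gamma_i=G(x,t;y,s)$. All other terms are $G\cdot O((t-s)^\infty)$. Hence there is a solution $GR$ of the forward equation with

$$R=\sum_{\Gamma_i=G}A_i(x,t)b_i(y)=1+(t-s)R_1+O((t-s)^2).\tag{14}$$

*Step 3. The potential is rational.* By (14), the functions $R_1(x,\cdot,s)$ lie in the span of $1$ and the $b_i$. Let $v$ be a primitive of $V(\cdot,s)$. By (7), there is a nontrivial relation

$$\sum_k\alpha_k\frac{v(x_k)-v(y)}{x_k-y}=0$$

with distinct $x_k$. Solving it for $v(y)$ shows that $v$ is rational. So $V(\cdot,s)$ is rational for every $s\in J'$.

By Kronecker's criterion on Hankel determinants, an analytic function that is rational in $x$ for uncountably many $t$ is rational in $x$ with coefficients meromorphic in $t$. Also, $W$ now has finitely many zeros and order at most two. On a subinterval of $J'$ we therefore have

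$$V=c(t)+\partial_x^2\ln\Delta,$$

where $\Delta$ is a monic polynomial in $x$ with analytic coefficients. Remove $c(t)$ by a time factor, choose $s$ in this subinterval, and shift time so that $s=0$.

*Step 4. The matrices.* As in Step 1, write $R=\sum c_i(y)P_i$, with the $c_i$ independent over $\mathbb C(y)$ and the $P_i$ polynomial in $y$. Both $R$ and the $P_i$ satisfy

$$P_t+\frac{x-y}{t}P_x=\tfrac12P_{xx}+VP.\tag{15}$$

The leading coefficient of $P_i$ depends only on $t$. By Proposition 4.1(b), with $\xi=x/t$ and $\sigma=-1/t$, all its coefficients are meromorphic in $x\in\mathbb C$. Equation (15) expresses the $x$-derivative of each coefficient through the next higher one. By descending induction they are rational, with poles only at the zeros of $\Delta$. Thus, for some $M$, $\Delta^MR$ is a polynomial in $x$ of bounded degree. By (14), its coefficients stay bounded as $t\downarrow0$.

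If $R\sim\rho(t,y)x^d$ as $x\to\infty$, then (15) gives $\rho=\rho_0(y)t^{-d}$. Hence $d\le0$. By independence of the $c_i$, every $P_i$ is bounded at $x=\infty$.

For a nonzero $P_i$, the operator $D$ is monic, has rational coefficients bounded at infinity, and has only entire solutions. Halphen's theorem [18] states that an equation with such coefficients and only meromorphic solutions has a basis of rational functions times exponentials. Here the rational factors must be polynomials. An analytic heat solution is determined by its value at one time, so we may take

$$\phi_j=\pi_j(\partial_\lambda)\,e^{\lambda\xi+\lambda^2\sigma/2}\big|_{\lambda=\lambda_j}$$

with polynomials $\pi_j$.

Wilson's theorem [14, 15] states that the Wronskian of any such independent functions equals

$$C\exp\Big(\sum_j(\lambda_j\xi+\tfrac12\lambda_j^2\sigma)\Big)\det(\xi-X-\sigma Z),$$

where $X,Z$ are constant square matrices, possibly empty, with $[X,Z]+I$ of rank one. Put $Q=tX-Z$. Then $\ddot Q=0$, $[Q,\dot Q]=[X,Z]$, and $V=\partial_x^2\ln\det(x-Q)$ up to a function of $t$. Undoing Step 1 gives (8) on a time interval.

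*Step 5. Continuation.* Take a maximal such interval, and suppose that it has an endpoint $t_1\in T$. By the criterion in Step 3, the polynomial part of $V$ is meromorphic in $t$ near $t_1$.

The potential is holomorphic for $|x|<\delta$ and $t$ near $t_1$. The eigenvalues of $Q(t)$ are poles of $V$, so they stay outside this disc. Thus $\partial_x^2\ln\Delta$, and with it the polynomial part of $V$, stays bounded for $|x|<\delta/2$. It follows that $\omega^2$ and $f$ are analytic at $t_1$. The linear equation (3) continues $Q$ past $t_1$, contradicting maximality. Finally, $Q$ is admissible because $V$ is real and finite on the real line. $\Box$

## 5 Variable parametric Burgers equation

If $F=-V_x$, the substitution $U=-\mu^{-1}\partial_x\ln\Phi$ maps positive solutions of (4) to solutions of (1). We call a kernel of (4) a *Cole–Hopf kernel* of (1). Adding a function of $t$ to $V$ only multiplies it by a function of $t,s$.

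**Proposition 5.1 (main result).** *Let $\mu>0$ and $F$ be real analytic on $T$ and $\mathbb R\times T$, respectively.*

*a) Equation (1) has an elementary Cole–Hopf kernel if and only if $F$ has the form (2), with an admissible solution $Q$ of (3).*

*b) In that case, let $U(x,t_0)$ be continuous and $o(|x|)$ at infinity. Before the first zero of $r$, the IVP has the solution*

$$U=-\frac1\mu\,\partial_x\ln\int_{-\infty}^{\infty}K_0\,\det\!\Big(I-\ell\,(x-Q(t))^{-1}(y-Q(t_0))^{-1}\Big)\,e^{-\mu(t_0)\int_0^yU(y',t_0)\,dy'}\,dy,$$

*where $K_0$ and $\ell$ are evaluated at $s=t_0$.*

**Proof:** Since $\partial_x^3\ln\Delta=2\operatorname{tr}(x-Q)^{-3}$, part (a) follows from Propositions 2.1 and 4.2.

For (b), the integral is positive and equals (11). The initial functions in (11) are continuously differentiable, and they and their derivatives are bounded by $e^{o(y^2)}$. Hence $\Phi$ and $\Phi_x$ attain their initial values locally uniformly, and so does $U$. $\Box$

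**Burgers IVP-A.** In Heat IVP-A take $\mu=e^{bt}$, $\omega^2=-\tilde\omega^2$ with $\tilde\omega>0$, and

$$\Omega=\sqrt{\tilde\omega^2+b^2/4},\qquad r_{1,2}=\frac{e^{-bt/2\mp\Omega t}}{\sqrt{2\Omega}}.$$

Then $r_1r_2=a(t)=e^{-bt}/2\Omega>0$, and $r$ has no zero. The equation

$$U_t+bU+UU_x=\tfrac12e^{-bt}U_{xx}+\tilde\omega^2x-4e^{-2bt}\,\frac{x\,(x^2-3a(t))}{(x^2+a(t))^3}$$

is solved for all $t>t_0$ by the kernel (12). Without the last term, this is the damped model of [3]. For $b=0$, the kernel is the simplest one of [8], in imaginary time and up to normalization.

**Burgers IVP-B.** A force (2) is rational in $x$, grows at most linearly, and has only pure third order poles. Hence none of the forces $-x^3$, $\sin x$, $e^x$, $\tanh x$ or $x/(1+x^2)$ has an elementary kernel. This remains true for every $\mu(t)$, after multiplication by any nonzero analytic function of $t$, and after addition of any linear force.

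## 6 Summary

The variable parametric Burgers models with an elementary Cole–Hopf kernel have been classified. The results form the following scheme.

$$\begin{array}{c}
\boxed{\text{Equation (1) has an elementary kernel}}\\
\Updownarrow\\
\boxed{F=-\omega^2x+f-2\mu^{-2}\operatorname{tr}(x-Q)^{-3},\quad Q\text{ an admissible solution of (3)}}\\
\Downarrow\\
\boxed{K=K_0\det\big(I-\ell\,(x-Q(t))^{-1}(y-Q(s))^{-1}\big)}\\
\Downarrow\\
\boxed{n+1\text{ standard heat problems and one linear second order ODE}}
\end{array}$$

The classification covers analytic forces on the whole line. It does not cover forces with real singularities, or kernels that require error functions or Bessel functions of combinations of $x$ and $y$.
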